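\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{A short proof of the characterisation of Hamiltonians\\
generating velocity-independent forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yip and Cheung proved that if an analytic Hamiltonian generates a
velocity-independent force, then the affine span of its mass tensors is the
same at every position. From this they classified such Hamiltonians in the
plane, with the exception of those of the isotropic oscillator.

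We give shorter proofs of both results under the same hypotheses. The first
follows by comparing lowest-order terms in a twice-differentiated
Euler--Lagrange equation. The second reduces to one constant-coefficient
equation for the Hamiltonian as a function of momentum. Its most intricate
case, the Seesaw family, is settled in both directions by one algebraic
identity between conserved quantities. We also recover the classifications of
one-dimensional Hamiltonians and of planar Hamiltonian forces.
\end{abstract}

\noindent\textit{curl forces, Hamiltonian dynamics, Helmholtz conditions,
inverse problem}

\section{Introduction}

A particle of unit mass moving under a time-independent Hamiltonian
$H(\x,\pp)$ has an acceleration that usually depends on both position and
velocity. Our subject is the exceptional situation in which its equation of
motion reads
\begin{equation}\label{newton}
\ddot{\x}=\F(\x).
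\end{equation}
This does not require $\F$ to be conservative. Berry and Shukla
\cite{BerryShukla} observed that the \emph{anisotropic quadratic} Hamiltonians
\begin{equation}\label{quad}
H=\tfrac12M^{ij}p_ip_j+U(\x),
\end{equation}
with $M$ constant, symmetric and invertible, generate the forces
$\F=-M\nabla U$, which may have a curl. Such `curl forces' have recently been
studied in connection with integrability \cite{FelskiFring} and with systems
coupled to several heat baths \cite{Chor}.

Yip and Cheung \cite{YipCheung} asked which analytic Hamiltonians lead to
\eqref{newton}. Their main results are a constraint valid in every dimension
(theorem \ref{span} below) and the planar classification that rests on it
(theorem \ref{twoD}). We reprove these, together with their other two
theorems, and keep their numbering of the theorems. We know of no earlier
proof besides theirs, and we assume none of their results.

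There are three simplifications.
\begin{enumerate}
\item In \cite{YipCheung}, theorem \ref{span} is obtained from a list of
tensor properties, derived using momentum shifts, followed by an induction on
the order of derivatives. Here it is read off from the single equation
\eqref{key}.
\item In \cite{YipCheung}, the planar cases are solved in terms of velocities
and then converted to momenta, and the Seesaw case requires two coupled
transport equations to be integrated. Here all cases come from the equation
\eqref{pde} for $H$ itself.
\item The Seesaw formulae, and the fact that they do generate
velocity-independent forces, both follow from the identity \eqref{HQK}.
\end{enumerate}

Several ingredients are not new. From \cite{YipCheung} we take the splitting
of an identity into symmetric and antisymmetric parts, the normalisation of
momentum, the division into cases by Jordan form, the use of entire
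bijections, and the idea of continuing a functional relation analytically.
The invertibility of the operator $\E+1$ below is also what underlies their
integration along rays. The conservation law and symmetry relations that we
use are the classical Helmholtz conditions of the inverse problem of the
calculus of variations \cite{Douglas,Henneaux,SMP}. For a constant mass
tensor, \eqref{pde} is the criterion recorded in \cite{SMP,FelskiFring}. The
first two terms of \eqref{lift} are the Hamiltonian form of the known
variational principle for the Jacobi equation \cite{NunezSalas}.

Section \ref{sec:assume} fixes the setting and section \ref{sec:general}
treats arbitrary dimension. Sections \ref{sec:1D} and \ref{sec:2D} contain the
classifications in one and two dimensions, and section \ref{sec:pseudo} draws
the consequences for forces.

\section{Assumptions and Notations}\label{sec:assume}

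\subsection{Regularity}

Let $D\subseteq\R^n$ be open and connected. As in \cite{YipCheung}, a
Hamiltonian on $D\times\R^n$ is \emph{regular} if it is real analytic and
$\pp\mapsto\vv=\partial H/\partial\pp$ is an analytic diffeomorphism of $\R^n$
for each $\x\in D$. Both $(\x,\pp)$ and $(\x,\vv)$ are then global analytic
coordinates.

The Lagrangian is $L(\x,\vv)=\pp\cdot\vv-H$, so that $p_i=L_{v^i}$. The
\emph{mass tensor} $g_{ij}=L_{v^iv^j}$ is the inverse of the matrix
$(H_{p_ip_j})$. Subscripted variables denote partial derivatives. These are
taken in $(\x,\vv)$ for $L$, $g$ and the momenta, and in $(\x,\pp)$ for
Hamiltonians. A dot is the derivative along the motion, and repeated indices
are summed.

\subsection{Canonical Transformations}

Hamiltonians are classified up to the \emph{permissible} transformations,
which are generated by two types:
\begin{itemize}
\item Type 1: $\x\mapsto N\x+\mathbf b$, $\pp\mapsto(N^T)^{-1}\pp$, with $N$
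constant and invertible.
\item Type 2: $\pp\mapsto\pp+\mathbf V(\x)$, with $\mathbf V$ curl-free.
\end{itemize}
Type 1 conjugates the Jacobian matrix $T^i_{\ j}=\partial F^i/\partial x^j$ by
$N$. Type 2 leaves $\vv$, $\F$ and $g$ unchanged.

\subsection{Local and Global Dependence}

Since $D$ need not be convex, we record why a local functional relation
between analytic functions is global.

\begin{lem}\label{glue}
Let $e$ and $f$ be analytic on a connected open set $\Omega\subseteq\R^2$,
with $\dd e$ nowhere zero and $\dd f\wedge\dd e=0$. Then $f=G(e)$ for an
analytic function $G$ on the interval $e(\Omega)$.
\end{lem}

\begin{proof}
Cover $\Omega$ by coordinate boxes $B$ having $e$ as one coordinate. On each,
$f=G_B(e)$ with $G_B$ analytic on the interval $e(B)$. Any two boxes are
joined by a chain $B_1,\dots,B_m$ in which consecutive boxes overlap. Suppose
$G_{B_1},\dots,G_{B_k}$ are restrictions of one analytic function on the
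interval $e(B_1\cup\dots\cup B_k)$. That function agrees with $G_{B_{k+1}}$ on
the open set $e(B_k\cap B_{k+1})$, hence on the whole intersection of their
domains, which is an interval. By induction all the $G_B$ are compatible.
\end{proof}

In particular, an analytic function of $(x,y)\in D\subseteq\R^2$ whose
$y$-derivative vanishes is an analytic function of $x$ on the projection $X$
of $D$ to the $x$-axis. The same holds with $x$ and $y$ exchanged, and with
further variables present as parameters. We use this without further comment.

\section{General Results}\label{sec:general}

In this section $H$ is regular and generates a velocity-independent force
$\F(\x)$.

\subsection{The Euler--Lagrange Equation}

The Euler--Lagrange equation is the identity
\begin{equation}\label{EL}
L_{x^k}=v^lL_{x^lv^k}+F^lg_{kl}.
\end{equation}
Its derivative with respect to $v^j$ is
$L_{x^kv^j}-L_{x^jv^k}=\dot g_{jk}$. One side is antisymmetric in $j,k$ and
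the other is symmetric, so
\begin{equation}\label{helm}
\frac{\partial p_j}{\partial x^k}=\frac{\partial p_k}{\partial x^j},
\qquad \dot g_{jk}=0 .
\end{equation}
In particular $\partial_{x^k}g_{ij}=\partial_{v^i}\partial_{x^k}p_j$ is
symmetric in all three indices. With the Euler operator
$\E=v^l\partial_{v^l}$, the first relation in \eqref{helm} turns \eqref{EL}
into
\begin{equation}\label{EL2}
(\E-1)L_{x^k}=-F^lg_{kl}.
\end{equation}

\subsection{Normalising the Momentum}

By \eqref{helm} the field $\pp(\x,\mathbf 0)$ is curl-free. Subtracting it
from $\pp$ is a transformation of type 2, after which $\pp=\mathbf0$ exactly
when $\vv=\mathbf0$. We then call $H$ \emph{normalised}. Transformations of
type 1 preserve this property.

\begin{lem}\label{zero}
If $H$ is normalised and the entry $g_{ij}$ vanishes identically, then $p_i$
depends on neither $v^j$ nor $x^j$.
\end{lem}

\begin{proof}
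We have $\partial_{v^j}p_i=g_{ij}=0$. The function $\partial_{x^j}p_i$
vanishes at $\vv=\mathbf0$, and its $v^k$-derivative is
$\partial_{x^j}g_{ik}=\partial_{x^k}g_{ij}=0$ for every $k$.
\end{proof}

\subsection{The Affine Span of the Mass Tensor}

Write $\A(\x)$ for the affine span of the matrices $g(\x,\vv)$,
$\vv\in\R^n$.

\begin{thm}\label{span}
The affine space $\A(\x)$ is the same for all $\x\in D$.
\end{thm}

\begin{proof}
Let $\varphi=\sigma^{ij}g_{ij}-\sigma_0$ with constant $\sigma^{ij}$ and
$\sigma_0$. It is enough to show that if $\varphi(\x_0,\cdot)=0$ for one
$\x_0$, then $\varphi=0$ everywhere.

Apply $\sigma^{ij}\partial_{v^i}\partial_{v^j}$ to \eqref{EL2}. Since
$\partial_{v^i}\E=(\E+1)\partial_{v^i}$, the result is
\begin{equation}\label{key}
(\E+1)\,\varphi_{x^k}=-F^l\varphi_{v^kv^l}.
\end{equation}
If $\varphi\not\equiv0$, its Taylor series at $(\x_0,\mathbf0)$ is non-zero.
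Let $m\geq1$ be the least degree in $\x-\x_0$ occurring in it. The right side
of \eqref{key} has no term of degree below $m$ in $\x-\x_0$. For some $k$ the
left side has a term of degree $m-1$, because $\E+1$ multiplies each monomial
by a positive integer. This is a contradiction.
\end{proof}

The argument uses only local affine coordinates and connectedness, so it
applies equally to domains in a cylinder or a torus.

\begin{cor}\label{const}
If $H$ is normalised and $g(\x_0,\cdot)$ is constant for one $\x_0$, then $H$
has the form \eqref{quad}.
\end{cor}

\begin{proof}
By theorem \ref{span}, $(H_{p_ip_j})$ is a constant matrix. By normalisation,
$H$ has no term linear in $\pp$.
\end{proof}

\begin{cor}\label{sym}
The matrix $g(\x,\vv)\,T(\x_0)$ is symmetric for all $\x,\x_0\in D$ and
$\vv\in\R^n$.
\end{cor}

\begin{proof}
The $x^j$-derivative of \eqref{EL2} gives
$-g_{kl}T^l_{\ j}=(\E-1)L_{x^jx^k}+F^l\partial_{x^j}g_{kl}$, which is
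symmetric in $j,k$. Thus $ST(\x_0)$ is symmetric for $S=g(\x_0,\vv)$, and
hence for every $S\in\A(\x_0)=\A(\x)$.
\end{proof}

\section{The 1D Problem}\label{sec:1D}

\begin{thm}\label{oneD}
A regular Hamiltonian $H(x,p)$ over an open interval generates a
velocity-independent force if and only if, after a permissible
transformation, either
\begin{enumerate}
\item[(i)] $H_{pp}=f(H)$ for an analytic function $f$, or
\item[(ii)] $H$ depends on $p$ alone.
\end{enumerate}
\end{thm}

The force is $F=H_pH_{xp}-H_{pp}H_x$, and so $F_p=\{H_{pp},H\}$. Hence $F$ is
velocity-independent precisely when $H_{pp}$ is conserved. This holds in cases
(i) and (ii). (In (i) it is enough that $f$ be analytic in the interior of the
range of $H$: the bracket then vanishes on the dense set $H_p\neq0$.) The
other direction is the following lemma, applied to $H_{pp}$ when
$F\not\equiv0$ and to $H$ when $F\equiv0$.

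\begin{lem}\label{integrals}
Let $H(x,p)$ be regular and normalised, with velocity-independent force $F$,
and let $K(x,p)$ be an analytic conserved quantity.
\begin{enumerate}
\item[(i)] If $F\not\equiv0$, then $K=G(H)$ with $G$ analytic on an open
interval containing the range of $H$.
\item[(ii)] If $F\equiv0$, then $K$ depends on $p$ alone.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The critical points of $H$ are the points $(x_0,0)$ with $F(x_0)=0$. They
are isolated, so their complement $\Omega$ is connected and dense. Lemma
\ref{glue} gives $K=G(H)$ on $\Omega$, with $G$ analytic on $H(\Omega)$.

Any other value of $H$ is an endpoint of $H(\Omega)$, taken at a critical
point $(x_0,0)$. As $H_{pp}\neq0$, we can write $H(x_0,p)=H(x_0,0)\pm z^2$ for
an analytic coordinate $z$ near $p=0$. Then $K(x_0,\cdot)$ is even and
analytic in $z$, hence analytic in $z^2$, which continues $G$ past the
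endpoint. By continuity $K=G(H)$ everywhere.

(ii) In the coordinates $(x,v)$, conservation reads $v\,\partial_xK=0$, so $K$
depends on $v$ alone. This applies to $g$ as well, so $p=\int_0^vg\,\dd v$
depends on $v$ alone.
\end{proof}

\section{The 2D Problem}\label{sec:2D}

We now write $(x,y)$ for position, $(p,q)$ for momentum, $(v,w)$ for velocity
and $(F^1,F^2)$ for force. An \emph{isotropic oscillator} is a force
$\kappa\x+\mathbf b$ with $\kappa$ and $\mathbf b$ constant.

\begin{thm}\label{twoD}
Let $D\subseteq\R^2$ be open and connected. Let $H$ be a regular Hamiltonian
on $D\times\R^2$ whose force is velocity-independent and is not an isotropic
oscillator. Then a permissible transformation brings $H$ to one of the
following forms.
\begin{enumerate}
\item[(i)] Anisotropic quadratic: the form \eqref{quad}, with $U$ analytic.
\item[(ii)] Separable: $H=H_1(x,p)+H_2(y,q)$, where $H_1$ and $H_2$ are
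regular 1D Hamiltonians with velocity-independent forces.
\item[(iii)] Seesaw, of one of two types.
\begin{enumerate}
\item[(a)] For a regular 1D Hamiltonian $\eta(x,q)$ whose force is
velocity-independent and not identically zero, and an analytic function $G$,
\begin{equation}\label{typea}
H=\bigl(y+u(x)\bigr)\eta_x+p\,\eta_q+G(\eta)
-\eta_q\int_0^qG'(\eta(x,t))\,\dd t .
\end{equation}
Here $u$ may have singularities, provided that $u\eta_x$ extends analytically.
\item[(b)] For an analytic diffeomorphism $r$ of $\R$ and analytic functions
$c,d,u$,
\begin{equation}\label{typeb}
H=\bigl(p+c(x)\bigr)r(q)+d(x)s(q)+u(q).
\end{equation}
Here $s=r\int^q r^{-2}$, by which we mean an analytic solution on $\R$ of
$rs'-r's=1$. The term $d(x)s(q)$ is omitted if $d\equiv0$.
\end{enumerate}
\end{enumerate}
Conversely, every Hamiltonian in this list is regular and has a
velocity-independent force.
\end{thm}

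A comment on (b) is needed. In \cite{YipCheung} the integral of $r^{-2}$ is
described as a principal value. It must be read as a meromorphic primitive,
and one exists exactly when the residue $-r''(q_0)/r'(q_0)^3$ at the zero
$q_0$ of $r$ vanishes. Otherwise, as for $r=q+e^q-1$, the product
$r\int^qr^{-2}$ has a logarithmic singularity and $H$ is not regular unless
$d\equiv0$. Our wording makes this necessary restriction explicit.

\begin{thm}\label{forces}
Every velocity-independent force generated by a regular Hamiltonian over an
open connected $D\subseteq\R^2$ is also generated by a Hamiltonian of the form
\eqref{quad}, with $U$ analytic on $D$.
\end{thm}

We prove the two theorems together. The converse in theorem \ref{twoD} is
immediate for (i) and (ii), and for (iii) it is included in subsection
\ref{sec:seesaw}. Type 1 transformations preserve the form \eqref{quad} and
type 2 transformations preserve the force, so we may use both freely in
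proving theorem \ref{forces}.

\subsection{One Equation for $H$}

Normalise $H$. By corollary \ref{sym}, $T(\x_0)g^{-1}$ is symmetric. Written
out, this says that
\begin{equation}\label{pde}
\alpha H_{pp}+\beta H_{pq}+\gamma H_{qq}=0,\qquad
(\alpha,\beta,\gamma)=\bigl(F^2_x,\;F^2_y-F^1_x,\;-F^1_y\bigr)(\x_0),
\end{equation}
throughout phase space, for each fixed $\x_0\in D$. Consider the linear span
of these triples as $\x_0$ varies.

If the span is zero, then $F^1_y=F^2_x=0$ and $F^1_x=F^2_y=\kappa(x,y)$. Both
partial derivatives of $\kappa$ then vanish, so $\F$ is an isotropic
oscillator. This is excluded in theorem \ref{twoD}, and it satisfies theorem
\ref{forces} because it is conservative.

If the span has dimension at least two, then \eqref{pde} gives
$H_{p_ip_j}=\lambda(\x,\pp)M^{ij}$ with $M$ constant and invertible. Symmetry
of third derivatives gives $\lambda_{p_k}M^{ij}=\lambda_{p_i}M^{kj}$.
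Contracting with $(M^{-1})_{ij}$ yields $2\lambda_{p_k}=\lambda_{p_k}$. So
$\lambda$ is independent of $\pp$, and $H$ is anisotropic quadratic by
corollary \ref{const}.

If the span is a line, the trace-free parts of the matrices $T(\x_0)$ are all
multiples of one non-zero matrix. A type 1 transformation makes that matrix
proportional to one of
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The line is then spanned by $(1,0,1)$, $(0,1,0)$ or $(1,0,0)$ respectively.
These are the three remaining cases.

\subsection{Case 1: $H_{pp}+H_{qq}=0$}

At a fixed position, $H_p-iH_q$ is an entire function of $p+iq$. It is
bijective by regularity, and therefore affine. By corollary \ref{const}, $H$
is anisotropic quadratic.

\subsection{Case 2: $H_{pq}=0$}

Here $F^1_y=F^2_x=0$, so $\F$ is conservative and theorem \ref{forces} holds.

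Since $g_{12}=0$, lemma \ref{zero} shows that $p$ depends only on $(x,v)$ and
$q$ only on $(y,w)$. Inverting, $H_p$ depends only on $(x,p)$ and $H_q$ only
on $(y,q)$. Integration from $p=q=0$ gives
\[
H=A(x,p)+B(y,q)+U(x,y),\qquad A(x,0)=B(y,0)=0 .
\]
At $p=q=0$ the velocity vanishes, so $F^1=-A_{pp}(x,0)U_x$. Hence $U_{xy}=0$,
and $U=U_1(x)+U_2(y)$. Thus $H$ is separable, with $H_1=A+U_1$ and
$H_2=B+U_2$. These are regular because $H$ is, and their forces are $F^1(x)$
and $F^2(y)$.

\subsection{Case 3: $H_{pp}=0$}\label{sec:seesaw}

Here $F^1_y=0$ and $F^2_y=F^1_x$, so
\begin{equation}\label{jordanforce}
F^1=a(x),\qquad F^2=a'(x)y+J'(x)
\end{equation}
for analytic functions $a,J$ on the interval $X$. This force is generated by
$pq-a(x)y-J(x)$, which completes the proof of theorem \ref{forces}.

Since $g_{22}=0$, lemma \ref{zero} shows that $q$ depends only on $(x,v)$. For
fixed $x$ it takes every real value, and $\partial_vq=g_{12}\neq0$. So
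$H_p=v=r(x,q)$, where each $r(x,\cdot)$ is an analytic diffeomorphism of $\R$.
The equation $\dot v=a$ becomes
\[
rr_x-r_qH_y=a(x).
\]
Thus $H_y$ depends only on $(x,q)$. Differentiating in $q$ gives
$r_q(r_x-H_{yq})+\frac{\dd}{\dd t}r_q=0$. As $r_q=H_{pq}$ is conserved by
\eqref{helm}, we get $H_{yq}=r_x$. Hence there is a function $\eta$ on
$X\times\R$ with $\eta_q=H_p$ and $\eta_x=H_y$, and
\begin{equation}\label{lift}
H=p\,\eta_q(x,q)+y\,\eta_x(x,q)+\zeta(x,q)
\end{equation}
for some analytic $\zeta$. The function $\eta$ is a regular 1D Hamiltonian
with force $\eta_q\eta_{xq}-\eta_{qq}\eta_x=a$. The normalisation of $H$ gives
\begin{equation}\label{norm}
\eta_q(x,0)=0,\qquad \zeta_q(x,0)=0 .
\end{equation}

It remains to find $\zeta$. Put
\[
h=1/\eta_{qq},\qquad P\zeta=\zeta-h\,\eta_q\,\zeta_q .
\]

\begin{lem}\label{seesaw}
Let $\eta(x,q)$ be any regular 1D Hamiltonian with velocity-independent force
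$a(x)$, and let $\zeta(x,q)$ and $J(x)$ be analytic. Then \eqref{lift} is
regular. It generates the force \eqref{jordanforce} if and only if
$K=P\zeta+hJ$ is a conserved quantity of $\eta$.
\end{lem}

\begin{proof}
The velocities are $v=\eta_q$ and $w=p\eta_{qq}+y\eta_{xq}+\zeta_q$. These can
be solved analytically for $q$ and then for $p$, so $H$ is regular. The pair
$(x,q)$ follows the flow of $\eta$. Hence $F^1=a$, and $h$ is conserved by
section \ref{sec:1D}.

Let $Q=vw-ay-J$. Substituting $v$, $w$ and $ha=h\eta_q\eta_{xq}-\eta_x$ gives
\begin{equation}\label{HQK}
H=hQ+K .
\end{equation}
Since $H$ and $h$ are conserved,
$\dot K=-h\dot Q=-hv\,(F^2-a'y-J')$. The claim follows, because $hv\neq0$ on a
dense set.
\end{proof}

The operator $P$ acts on each line $x=\text{const}$ separately. Its analytic
kernel consists of the functions $c(x)\eta_q$, since $P\zeta=0$ says that
$(\zeta/\eta_q)_q=0$ wherever $\eta_q\neq0$.

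\subsubsection{Sub-case i: $a\not\equiv0$}

For analytic $G$, let $\zeta_G=G(\eta)-\eta_q\int_0^qG'(\eta(x,t))\,\dd t$.
Then $\partial_q\zeta_G=-\eta_{qq}\int_0^qG'(\eta(x,t))\,\dd t$, and so
\begin{equation}\label{Pid}
P\zeta_G=G(\eta),\qquad P\eta_x=-ha .
\end{equation}

By lemmas \ref{seesaw} and \ref{integrals}, $P\zeta+hJ=G(\eta)$ for some
analytic $G$. Set $u=J/a$ away from the isolated zeros of $a$. By \eqref{Pid},
$\zeta-u\eta_x-\zeta_G$ is annihilated by $P$, so it equals $c(x)\eta_q$. Its
$q$-derivative vanishes at $q=0$ by \eqref{norm}, so $c=0$. Thus
$u\eta_x=\zeta-\zeta_G$ extends analytically, and \eqref{lift} is
\eqref{typea}.

Conversely, \eqref{typea} is \eqref{lift} with $\zeta=u\eta_x+\zeta_G$. The
function $J=-P(u\eta_x)/h$ is analytic. It equals $ua$ away from the
singularities of $u$, so it depends on $x$ alone. Then $K=G(\eta)$ is
conserved, and lemma \ref{seesaw} applies.

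\subsubsection{Sub-case ii: $a\equiv0$}

By lemma \ref{integrals}, $\eta$ and $K$ depend on $q$ alone. Hence
$r=\eta'(q)$ and $h=1/r'$. Choose the additive constant in $J$ so that
$J(x_0)=0$ for some $x_0\in X$, and set $u(q)=\zeta(x_0,q)$. Then $Pu=K$, and
\[
P(\zeta-u)=-J/r' .
\]
The force is not identically zero, so $J(x_1)\neq0$ for some $x_1$. The
analytic function $s=(\zeta(x_1,\cdot)-u)/J(x_1)$ satisfies $Ps=-1/r'$, which
is the equation $rs'-r's=1$. Now $\zeta-u-Js$ is annihilated by $P$, so it
equals $c(x)r$. Therefore \eqref{lift} is \eqref{typeb} with $d=J$.

Conversely, \eqref{typeb} is \eqref{lift} with $\eta=\int r$ and
$\zeta=cr+ds+u$. Taking $J=d$ gives $K=Pu$, which depends on $q$ alone and is
therefore conserved. Lemma \ref{seesaw} applies, and the proof of theorem
\ref{twoD} is complete. \qed

\subsubsection{An Example}

The choices $\eta=\frac12(q^2+x^2)$, $G(\eta)=\frac12\eta^2$ and $u=x$ in
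\eqref{typea} give
\[
H=pq+xy+x^2+\tfrac18x^4-\tfrac14x^2q^2-\tfrac1{24}q^4 .
\]
Here $a=-x$ and $J=ua=-x^2$, so the force is $(-x,\,-y-2x)$.

\section{Pseudo Conservative Forces}\label{sec:pseudo}

In the terminology of \cite{YipCheung}, $\F$ is \emph{pseudo curl-free} if
$\F=-M\mathbf u$ with $M$ constant, symmetric and invertible and $\mathbf u$
curl-free. It is \emph{pseudo conservative} if $\mathbf u$ can be taken to be
a gradient. Their corollaries on these notions follow at once.

\begin{cor}
A velocity-independent force generated by a regular Hamiltonian is pseudo
curl-free. It is pseudo conservative if $n=2$ or if
$H^1_{\mathrm{dR}}(D)=0$.
\end{cor}

\begin{proof}
Let $S$ be any one value of $g$. By corollary \ref{sym}, the field
$\mathbf u=-S\F$ is curl-free, and we take $M=S^{-1}$. If
$H^1_{\mathrm{dR}}(D)=0$, then $\mathbf u$ is a gradient. The case $n=2$ is
theorem \ref{forces}.
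\end{proof}

\section{Conclusion}

The general constraint of Yip and Cheung comes from one equation,
\eqref{key}, in which the operator $\E+1$ annihilates no monomial. In the
plane, the constraint says that $H$ satisfies a constant-coefficient equation
in the momenta. The elliptic, hyperbolic and parabolic types of that equation
give the quadratic, separable and Seesaw Hamiltonians respectively.

As in \cite{YipCheung}, two classification problems are not addressed:
\begin{enumerate}
\item The Hamiltonians of the isotropic oscillator, for which \eqref{pde} is
empty.
\item Dimensions $n\geq3$, where corollary \ref{sym} gives a
constant-coefficient system in place of \eqref{pde}.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BerryShukla}
M V Berry and P Shukla, Hamiltonian curl forces,
\emph{Proc. R. Soc. A} \textbf{471} (2015) 20150002.

\bibitem{FelskiFring}
A Felski and A Fring, Integrable curl-force Hamiltonians: bi-Hamiltonian
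structure, separability, and periodic orbits, arXiv:2608.05952 (2026).

\bibitem{Chor}
O Chor, A Godec and O Raz, Hamiltonian curl-forces in systems coupled to
multiple thermal reservoirs, arXiv:2610.08423 (2026).

\bibitem{YipCheung}
F Yip and A C H Cheung, General characterisation of Hamiltonians generating
velocity-independent forces, arXiv:2402.11714 (2024).

\bibitem{Douglas}
J Douglas, Solution of the inverse problem of the calculus of variations,
\emph{Trans. Amer. Math. Soc.} \textbf{50} (1941) 71--128.

\bibitem{Henneaux}
M Henneaux, Equations of motion, commutation relations and ambiguities in the
Lagrangian formalism, \emph{Ann. Phys.} \textbf{140} (1982) 45--64.

\bibitem{SMP}
W Sarlet, T Mestdag and G Prince, A generalization of Szebehely's inverse
problem of dynamics, arXiv:1305.3175 (2013).

\bibitem{NunezSalas}
H N N\'u\~nez-Y\'epez and A L Salas-Brito, Jacobi equations using a
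variational principle, arXiv:math-ph/0005005 (2000).

\end{thebibliography}
\end{document}
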